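\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\CP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dehn invariant of flexible polyhedra of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
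Gaifullin and Ignashchenko proved that the Dehn invariant of a polyhedral hypersurface in Euclidean space does not change under flexions. We extend this theorem to closed oriented polyhedra of any dimension~$m$ and any codimension $c<m$. The differentials of dihedral angles are replaced by $c$-forms attached to the faces of dimension $m-c$. We prove that the Dehn invariant built from these forms vanishes on every $c$-parameter flexion in Euclidean and Lobachevsky spaces, even if the volumes of faces are replaced by their scissors congruence classes. In the sphere it is a multiple of the class of a great sphere. We also find all conservation laws of this kind: they are governed by the cycles that fold isometrically into dimension $m-c$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X^n$ stand for Euclidean space~$\E^n$, the sphere~$\bS^n$, or Lobachevsky space~$\bL^n$. A closed polyhedron in~$\X^n$, possibly self-intersecting, is \textit{flexible} if its shape can be changed continuously while each face moves as a rigid body. The first flexible surfaces were found by Bricard~\cite{Bri}, and the first embedded ones by Connelly~\cite{Con}.

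For hypersurfaces in dimensions $n\ge3$, two quantities have been studied as invariants of flexions. One is the enclosed volume. The other is the \textit{Dehn invariant}
$$
\sum_{\dim\sigma=n-2}\vol_{n-2}(\sigma)\otimes(\text{dihedral angle at }\sigma)\in\R\otimes(\R/\pi\Z).
$$
The following is known.
\begin{itemize}
\item In~$\E^n$ the volume is constant, by Sabitov~\cite{Sab} for $n=3$ and Gaifullin~\cite{Gai14} for $n\ge4$. The Dehn invariant is constant by the main theorem of Gaifullin and Ignashchenko~\cite{GI}. For $n=3,4$ they deduce Connelly's Strong Bellows Conjecture, which says that a flexion preserves the scissors congruence class.
\item In~$\bL^n$ both quantities are constant. For odd~$n$ this was proved in~\cite{Gai15} and~\cite{GI}, and for all~$n$ by Li~\cite{Li1}, see also~\cite{Li2}.
\item In~$\bS^n$ the volume may vary. If it is constant under all flexions of a polyhedron, then so is the Dehn invariant~\cite{GI}.
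\end{itemize}

The purpose of this paper is to remove the assumption that the polyhedron is a hypersurface. Consider a closed oriented $m$-dimensional polyhedron in~$\X^{n}$, where $n=m+c$, and put $k=m-c$. If $c\ge2$, then the polyhedron encloses nothing, and adjacent facets are no longer confined to rotating about a hinge in a single normal plane. However, the normal space to a $k$-face~$\sigma$ has dimension~$2c$, and the cell dual to~$\sigma$ has dimension~$c$. So we can integrate over this cell the Pfaffian of the differential of the angular velocity of the faces. The result is a $c$-form~$\theta_\sigma$ on the space of polyhedra with given edge lengths, which we call the \textit{angle form}, see Section~\ref{ss_angle}. For $c=1$ it is the differential of the dihedral angle.

For a flexion~$P$ with parameters in $[0,1]^c$, define the \textit{swept angles} and the \textit{Dehn invariant of the flexion} by
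$$
\varphi_\sigma(P)=\int_{[0,1]^c}P^*\theta_\sigma,\qquad
\Delta(P)=\sum_{\dim\sigma=k}[\sigma]\otimes\varphi_\sigma(P)\in\CP(\X^k)\otimes\R .
$$
Here $[\sigma]$ is the class of~$\sigma$ in the scissors congruence group~$\CP(\X^k)$, and tensor products are over~$\Z$. Our main result is as follows.

\begin{theorem}\label{thm_main}
Let $m>c\ge1$. Then $\Delta(P)=0$ for every $c$-parameter flexion~$P$ of an $m$-dimensional polyhedron in~$\E^{m+c}$ or~$\bL^{m+c}$. In particular,
$$
\sum_{\dim\sigma=k}\vol_k(\sigma)\otimes\varphi_\sigma(P)=0\quad\text{in }\R\otimes\R.
$$
\end{theorem}

For $c=1$ the last formula gives the theorem of Gaifullin and Ignashchenko and its hyperbolic counterpart due to Li. For $c\ge2$ we know of no earlier result of this kind. The nearest one is the theorem of Anan'in and Korshunov~\cite{AK} that a $2$-form vanishes on flexions of surfaces with boundary in~$\E^3$.

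\begin{theorem}\label{thm_sphere}
For a flexion in~$\bS^{m+c}$, where $m>c\ge1$, we have $\Delta(P)=[\bS^k]\otimes t$ with $t=\sum_\sigma\vol_k(\sigma)\varphi_\sigma(P)/\vol_k(\bS^k)$. If the total volume of the $k$-faces is less than $\vol_k(\bS^k)$, then $\Delta(P)=0$.
\end{theorem}

Both theorems come from a finer statement, which has a converse. A \textit{folding} is an integral $k$-cycle $Z=\sum z_\sigma\sigma$ in the polyhedron, together with a map of its vertices to~$\X^k$ that preserves the edge lengths of every simplex of~$Z$. Its \textit{weight vector} has coordinates $w_\sigma=\pm z_\sigma$, the sign being the orientation of the image of~$\sigma$.

\begin{theorem}\label{thm_fold}
Let $m>c\ge1$. In each of the three geometries, the vector $(\varphi_\sigma(P))_\sigma$ is a real linear combination of weight vectors of foldings. Conversely, every non-zero $k$-cycle mapped to~$\X^k$ with non-degenerate simplices is a folding in an $m$-dimensional polyhedron that has a flexion whose vector of swept angles is the weight vector of this folding.
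\end{theorem}

Thus a rational-valued function~$\mu$ of congruence classes of $k$-simplices satisfies $\sum\mu(\sigma)\theta_\sigma=0$ on all flexions of all polyhedra if and only if it annihilates all weight vectors. Here is a consequence that can be stated without angle forms.

\begin{cor}\label{cor_diag}
Suppose that the link of a $k$-face~$\sigma$ is the boundary of a cross-polytope, and that the lengths of its $c$ diagonals are functionally independent along some flexion. Then $\sigma$ lies on a folding. In particular, if $k=1$ and $\X^n\ne\bS^n$, then $\sigma$ lies on a closed edge path whose edge lengths, taken with suitable signs, add up to zero.
\end{cor}

For surfaces in~$\E^3$ this is a theorem of Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS}.

\begin{remark}
We do not prove the Strong Bellows Conjecture for hypersurfaces in~$\E^n$ with $n\ge5$. In that direction Theorem~\ref{thm_main} gives only the constancy of the Dehn invariant with values in $\CP(\E^{n-2})\otimes(\R/\pi\Z)$.
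\end{remark}

As in~\cite{GI}, we complexify and use logarithms of rational functions. The idea of grouping faces into cycles by means of lattices over a valued field, and of realizing these cycles in a space of smaller dimension, was used for hypersurfaces in~$\bL^n$ by Li~\cite{Li1}; a precursor is~\cite{GGLS}. Proposition~\ref{prop_fold} is a higher rank version of Li's construction. For $c\ge2$, the order of a function at a point has to be replaced by a determinant of orders, which we do not obtain by counting lattices. Instead, we attach to the faces boxes in the space of norms and measure these boxes with values in~$\bigwedge^c_\Q\R$. The space of norms goes back to Goldman and Iwahori~\cite{GoIw}, and our labelling of vertices is of the kind used in Tucker's lemma. The formula for~$\theta_\sigma$ is modelled on the simplicial de Rham representative of the Euler class~\cite{Dup},~\cite{Suz}, and its logarithmic expression on Goncharov's formulas for Chern classes~\cite{Gon}.

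\section{Basic definitions and notation}

\subsection{Flexible polyhedra}
Throughout, $m>c\ge1$, $n=m+c$, and $k=m-c$. Let $K$ be the support of an integral simplicial $m$-cycle~$[K]$, for instance, an oriented pseudo-manifold. A \textit{polyhedron} assigns a point $x_v\in\X^n$ to each vertex~$v$ so that every simplex of~$K$ becomes a non-degenerate simplex. We fix the edge lengths and denote by~$\Sigma$ the set of all polyhedra having them. A \textit{flexion} is a smooth map $P\colon[0,1]^c\to\Sigma$. For $c=1$ smoothness is no restriction, since any two points of a connected semi-algebraic set are joined by finitely many smooth arcs.

We realize~$\X^n$ in a real quadratic space~$V$. The sphere is given by $\langle x,x\rangle=1$ in~$\R^{n+1}$, and $\bL^n$ is a sheet of $\langle x,x\rangle=-1$ in~$\R^{n,1}$. Euclidean space is given in~$\R^{n+1,1}$ by $\langle x,x\rangle=0$ and $\langle x,x_\infty\rangle=-1$, where $x_\infty$ is a fixed isotropic vector; the squared distance is $-2\langle x,y\rangle$. Determinants in~$V$ are taken in the standard coordinates.

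For a non-empty ordered simplex~$\rho$, let $X_\rho$ be the list of the vectors~$x_v$, $v\in\rho$, preceded by~$x_\infty$ in the Euclidean case. Its Gram matrix~$G_\rho$ is invertible and constant on~$\Sigma$. Let $\Pi_\rho$ be the span of~$X_\rho$, and put $N_\rho=\Pi_\rho^\perp$. The space~$N_\rho$ is positive definite of dimension $n-\dim\rho$. We denote by~$\Sigma_\C$ the set of complex solutions of the equations that prescribe all~$G_\rho$.

\subsection{Angle forms}\label{ss_angle}
Let $\phi$ be an alternating $\Q$-multilinear function of $c$ vectors of a space~$M$, and let $a$ be a map from the vertices of a simplicial complex to~$M$. Put
$$
\phi([p_0\ldots p_c],a)=\phi\bigl(a(p_1)-a(p_0),\ldots,a(p_c)-a(p_0)\bigr)
$$
and extend this linearly to $c$-chains.

\begin{lem}\label{lem_prism}
Let $C$ be a $c$-chain and let $a,a'$ be two such maps. Suppose that, for each simplex~$\beta$ of~$\partial C$, the function~$\phi$ vanishes on the span of the differences of points of $a(\beta)\cup a'(\beta)$. Then $\phi(C,a)=\phi(C,a')$.
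\end{lem}

\begin{proof}
We have $\phi(a_1-a_0,\ldots,a_c-a_0)=\sum_j(-1)^j\phi(a_0,\ldots,\hat a_j,\ldots,a_c)$, so our cochain is a coboundary. Triangulate $C\times[0,1]$ without new vertices, use $a$ on the bottom and $a'$ on the top, and evaluate the cochain on the boundary. The side $\partial C\times[0,1]$ contributes nothing.
\end{proof}

An \textit{angular velocity} of a simplex~$\rho$ is a $1$-form~$A_\rho$ with values in $\mathfrak{so}(V)$ such that $dX_\rho=A_\rho X_\rho$. It exists and can be chosen polynomial in the coordinates. Indeed, write $X=X_\rho$ and $G=X^*X$, where the star denotes the adjoint. Since $dG=0$, we can take
$$
A_\rho=dX\,G^{-1}X^*-XG^{-1}dX^*+XG^{-1}(dX^*X)G^{-1}X^*.
$$

Let $\sigma$ be an oriented $k$-simplex. Write $[K]=\sigma*L_\sigma+\cdots$, where the omitted simplices do not contain~$\sigma$. Then $L_\sigma=\sum_\eta n_\eta\eta$ is a $(c-1)$-cycle in the link of~$\sigma$ (a reduced cycle if $c=1$). For a vertex~$v$ of the link, let $u_v$ be the projection of~$x_v$ to~$N_\sigma$. The difference $x_v-u_v$ is a combination of the vectors of~$X_\sigma$ with constant coefficients. On each simplex of the link, the vectors~$u_v$ have a constant invertible Gram matrix.

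The $2c$-dimensional space~$N_\sigma$ has the volume form $\Omega_\sigma=\det(X_\sigma,\,\cdot\,)/\sqrt{|\det G_\sigma|}$. We identify $\mathfrak{so}(N_\sigma)$ with $\bigwedge^2N_\sigma$ by $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$. The polarized Pfaffian is
$$
\Pf(A_1,\ldots,A_c)=\frac1{c!}\,\Omega_\sigma(A_1\wedge\cdots\wedge A_c).
$$
It vanishes if all~$A_j$ kill a common non-zero vector. On $\mathfrak{so}(N_\sigma)$-valued $1$-forms it is an alternating function with values in $c$-forms. If $\rho\supset\sigma$, then $A_\rho-A_\sigma$ kills~$\Pi_\sigma$, and so takes values in $\mathfrak{so}(N_\sigma)$. The \textit{angle form} is
\begin{equation}\label{eq_theta}
\theta_\sigma=\sum_{\eta=[v_1\ldots v_c]}n_\eta\sum_{\pi\in S_c}\sgn\pi\cdot\Pf(A_{\rho_1}-A_\sigma,\ldots,A_{\rho_c}-A_\sigma),
\end{equation}
where $\rho_j=\sigma\cup\{v_{\pi(1)},\ldots,v_{\pi(j)}\}$.

This is the value of the cochain~$\Pf$ on the cone over the barycentric subdivision of~$L_\sigma$. By Lemma~\ref{lem_prism}, it does not depend on the choice of angular velocities: on a simplex $\rho_1\subset\cdots\subset\rho_c$ of the boundary of the cone, all differences kill~$u_{v_{\pi(1)}}$. It does not depend on the orientation of~$\sigma$, since reversing the latter changes the signs of both $L_\sigma$ and~$\Omega_\sigma$. Finally, it does not change if we apply to the polyhedron a variable element $h\in SO(V)$, since this replaces every~$A_\rho$ by $hA_\rho h^{-1}+dh\,h^{-1}$. All this holds on subvarieties of~$\Sigma_\C$ as well.

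If $c=1$ and $K$ is a pseudo-manifold, then $\theta_\sigma$ is the relative angular velocity of the two facets at~$\sigma$. Hence it is the differential of the oriented dihedral angle, up to a sign common to all~$\sigma$.

\subsection{Scissors congruence and foldings}
The group~$\CP(\X^k)$ is generated by the polytopes in~$\X^k$. Congruent polytopes are identified, and a polytope equals the sum of the pieces of any dissection of it.

\begin{lem}\label{lem_scissors}
Let $w$ be the weight vector of a folding. Then $\sum w_\sigma[\sigma]=0$ in~$\CP(\E^k)$ and in~$\CP(\bL^k)$. In~$\CP(\bS^k)$ this sum equals $d\,[\bS^k]$, where $d$ is the degree of the map $Z\to\bS^k$.
\end{lem}

\begin{proof}
Cut the images of the simplices by the hyperplanes of all their faces. Each resulting cell is counted with multiplicity equal to the degree of the map $Z\to\X^k$. This degree is zero if $\X^k$ is not compact.
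\end{proof}

\subsection{Logarithmic forms}
We write $\dlog h=dh/h$. The next lemma is a standard consequence of mixed Hodge theory~\cite{Del}. We include a direct proof.

\begin{lem}\label{lem_log}
Let $Y$ be a smooth complex projective variety of dimension~$c$ and $D\subset Y$ a simple normal crossings divisor. Let $\omega$ be a rational linear combination of forms $\dlog h_1\wedge\cdots\wedge\dlog h_c$, where the~$h_j$ are invertible on $Y\setminus D$. If the iterated residue of~$\omega$ vanishes at every point where $c$ components of~$D$ meet, then $\omega=0$.
\end{lem}

\begin{proof}
Use induction on~$c$, the case $c=0$ being trivial. Fix a component~$D_1$ of~$D$. Replacing the~$h_j$ by suitable monomials in them, we can arrange that in each summand only~$h_1$ has non-zero order along~$D_1$. So the residue of~$\omega$ along~$D_1$ is a form of the same kind on~$D_1$, and it vanishes by induction. Hence $\omega$ is holomorphic on~$Y$.

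Since $\omega\wedge dh_1=0$, outside~$D$ we have
$$
\omega\wedge\overline{\dlog h_1\wedge\cdots\wedge\dlog h_c}
=\pm\, d\left(\log|h_1|^2\cdot\omega\wedge\overline{\dlog h_2\wedge\cdots\wedge\dlog h_c}\right).
$$
Apply Stokes' theorem outside a thin tubular neighbourhood of~$D$. The boundary terms tend to zero because $\omega$ has no poles. Thus $\int_Y\omega\wedge\bar\omega=0$, and $\omega=0$.
\end{proof}

\section{Proof of the main result}

We shall deduce the results of the Introduction from the following algebraic statement.

\begin{theorem}\label{thm_precise}
Let $(\mu_\sigma)$ be a rational vector orthogonal to the weight vectors of all foldings. Then $\sum_\sigma\mu_\sigma\theta_\sigma$ vanishes on the smooth part of every irreducible subvariety of~$\Sigma_\C$.
\end{theorem}

A non-zero $c$-form remains non-zero on some subvariety of dimension~$c$. So we fix an irreducible subvariety of dimension~$c$, denote its function field by~$F$, and regard the~$x_v$ as vectors of $V_F=V\otimes F$. The word `constant' means `defined over~$\C$'. We also fix an orientation of each $k$-simplex.

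\subsection{A logarithmic formula for the angle forms}
A \textit{Witt basis} of~$N_\sigma$ is a basis $f_1,g_1,\ldots,f_c,g_c$ in which $\langle f_i,g_i\rangle=1$ and all other products are zero. The value of~$\Omega_\sigma$ on it is $\pm(\sqrt{-1})^c$, and we call the basis \textit{positive} if the sign is~$+$. The sign depends only on the maximal isotropic subspace spanned by the~$g_i$. It distinguishes the two families of such subspaces.

By Witt's theorem, an element of $SO(V_F)$ makes the vectors of~$X_\sigma$ constant. Having applied it, choose a general constant subspace $W_\sigma\subset N_\sigma$ in the positive family. For each simplex $\eta=[v_1\ldots v_c]$ of~$L_\sigma$, this subspace is transversal to the span~$U$ of $u_{v_1},\ldots,u_{v_c}$. Indeed, the family is irreducible, and over~$\overline F$ it contains a transversal member: take the graph of an anti-isometry $U\to U^\perp$, composed with a reflection if necessary. Now transport~$W_\sigma$ back to the original position.

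For each~$\eta$, define $g_i^\eta\in W_\sigma$ and $f_i^\eta$ by
\begin{equation}\label{eq_witt}
\langle u_{v_i},g_j^\eta\rangle=\delta_{ij},\qquad
f_i^\eta=u_{v_i}-\frac12\sum_j\langle u_{v_i},u_{v_j}\rangle\,g_j^\eta .
\end{equation}
These vectors form a positive Witt basis. Let $y_v$ be the class of~$u_v$ in $N_\sigma/W_\sigma$. Choose a vector $y_\sigma\in N_\sigma/W_\sigma$ such that, for every~$\eta$, all coefficients in the expansion
$$
y_\sigma=s_1^\eta y_{v_1}+\cdots+s_c^\eta y_{v_c}
$$
are non-zero.

\begin{propos}\label{prop_log}
There is a constant $\kappa$ depending only on~$c$ such that, for every such choice of~$y_\sigma$,
$$
\theta_\sigma=\kappa\sum_\eta n_\eta\,\dlog s_1^\eta\wedge\cdots\wedge\dlog s_c^\eta .
$$
\end{propos}

\begin{proof}
We may assume that $X_\sigma$ and~$W_\sigma$ are constant, and take $A_\sigma=0$. Let $A^\eta$ be the operator that kills~$\Pi_\sigma$ and sends $f_i^\eta$ and~$g_i^\eta$ to their differentials. It is skew and preserves~$W_\sigma$. Since the coefficients in~\eqref{eq_witt} are constant, it is an angular velocity for every face of $\sigma\cup\eta$. So we may assume that all the~$A_\rho$ in~\eqref{eq_theta} preserve~$W_\sigma$.

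Let $A$ be a skew operator on~$N_\sigma$ that preserves~$W_\sigma$, and let $B$ be the induced operator on $N_\sigma/W_\sigma$. Then $(\Pf A)^2=\det A=(-1)^c(\det B)^2$. Hence $\Pf A$ is a constant multiple of $\det B$. The multiple is the same for all~$\sigma$, because all~$W_\sigma$ are in the positive family.

Thus $\theta_\sigma$ is a universal multiple of $\Theta(L_\sigma)$, where $\Theta$ is defined as follows. Let $L$ be a $(c-1)$-cycle whose vertices carry vectors $y_v\in F^c$ that are linearly independent on each simplex. For each simplex~$\lambda$, including the empty one, choose a matrix of $1$-forms~$B_\lambda$ with $dy_v=B_\lambda y_v$ for $v\in\lambda$. Then use formula~\eqref{eq_theta}, with these matrices and with the polarized determinant in place of~$\Pf$. The polarized determinant vanishes on matrices that kill a common non-zero vector. So, as before, $\Theta(L)$ is independent of the choices and invariant under $GL_c(F)$. It is also additive in~$L$.

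Add a new vertex~$o$ carrying the vector~$y_\sigma$. Then $L_\sigma=\sum n_\eta\,\partial(o*\eta)$. To compute $\Theta(\partial(o*\eta))$, make $s_1^\eta y_{v_1},\ldots,s_c^\eta y_{v_c}$ the standard basis $\mathbf e_1,\ldots,\mathbf e_c$. The conditions on~$B_\lambda$ become
$$
B_\lambda\mathbf e_i=-\mathbf e_i\dlog s_i^\eta\quad\text{if }v_i\in\lambda,\qquad
B_\lambda(\mathbf e_1+\cdots+\mathbf e_c)=0\quad\text{if }o\in\lambda .
$$
They are satisfied by $B_\lambda=\sum_iB_{\lambda,i}\dlog s_i^\eta$ with universal rational matrices~$B_{\lambda,i}$. Hence $\Theta(\partial(o*\eta))$ is a universal multiple of $\dlog s_1^\eta\wedge\cdots\wedge\dlog s_c^\eta$.
\end{proof}

\subsection{Norms and foldings}
Fix a non-trivial non-Archimedean absolute value on~$F$ that is trivial on~$\C$, has residue field~$\C$, and has a countable value group. Put $\Gamma=\log|F^*|\subset\R$.

A \textit{frame} is a basis $z_1,\ldots,z_r,f_1,g_1,\ldots,f_c,g_c$ of~$V_F$, where $r=\dim V-2c$, in which the~$z_j$ are orthonormal and the remaining vectors form a Witt basis of their orthogonal complement. A frame and a point $a\in\R^c$ define the norm
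$$
\Bigl\|\sum_j\zeta_jz_j+\sum_i(p_if_i+q_ig_i)\Bigr\|=\max_{i,j}\bigl(|\zeta_j|,\ |p_i|e^{a_i},\ |q_i|e^{-a_i}\bigr).
$$
We call this norm \textit{generic} if the $2c+1$ numbers $0,\pm a_1,\ldots,\pm a_c$ are distinct modulo~$\Gamma$. The \textit{label} of a vector $x\ne0$ is the class of $\log\|x\|$ in~$\R/\Gamma$, which is one of these $2c+1$ classes. The norm of a linear combination of vectors with distinct labels is the largest norm of a summand. Put
$$
\overline V=\{\|x\|\le1\}/\{\|x\|<1\},
$$
and write $\bar x\in\overline V$ for the \textit{reduction} of a vector with $\|x\|\le1$.

\begin{lem}\label{lem_norm}
A generic norm has the following properties.
\begin{enumerate}
\item[(a)] $|\langle x,y\rangle|\le\|x\|\,\|y\|$, with equality if $x$ and~$y$ have opposite non-zero labels.
\item[(b)] $\overline V$ is a complex quadratic space with orthonormal basis $\bar z_1,\ldots,\bar z_r$. Every vector with label~$0$ has a multiple with non-zero reduction.
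\item[(c)] Suppose that a frame $(z',f',g')$ and a point~$a'$ define the same norm. Then $a_i'\equiv\varepsilon_{\pi(i)}a_{\pi(i)}\pmod\Gamma$ for a unique permutation~$\pi$ and unique signs~$\varepsilon_j$. The transition matrix between the frames has determinant $\varepsilon_1\cdots\varepsilon_c\det(\bar z'/\bar z)$, where $\bar z'/\bar z$ is the transition matrix in~$\overline V$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality in~(a) is clear. If $x$ has a non-zero label, then exactly one of its coordinates attains the maximum in the definition of the norm. If $y$ has the opposite label, then the product of the two leading coordinates strictly dominates all other terms of $\langle x,y\rangle$. This proves~(a). Assertion~(b) holds because no multiple of $f_i$ or~$g_i$ has norm~$1$.

In~(c), the congruences follow by comparing the sets of labels. Permuting the pairs $(f_i',g_i')$ preserves the determinant, and exchanging $f_i'$ with~$g_i'$ changes its sign. So we may assume that $a'\equiv a$. Rescale $f_i'$ and~$g_i'$ by mutually inverse factors so that the coefficient of~$f_i$ in~$f_i'$ is~$1$. Then $a'=a$, and the coefficient of~$g_i$ in~$g_i'$ reduces to~$1$, since $\langle f_i',g_i'\rangle=1$. The coefficient of an old basis vector~$x$ in a new one~$x'$ has absolute value at most $\|x'\|/\|x\|$, and strictly less if their labels differ. So only the block diagonal terms of the determinant survive the reduction. The determinant is~$\pm1$, and hence equals its reduction.
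\end{proof}

For each $k$-simplex~$\sigma$, choose an orthonormal basis $z^\sigma=X_\sigma S_\sigma$ of~$\Pi_\sigma$ with a constant matrix~$S_\sigma$. We arrange that $\det S_\sigma=\iota/\sqrt{|\det G_\sigma|}$, where $\iota=1$ for the sphere and $\iota=\sqrt{-1}$ otherwise. Then all the frames $(z^\sigma,f^\eta,g^\eta)$ have the same determinant.

Put $l_i^\eta=-\log|s_i^\eta|$. Multiplying~$y_\sigma$ by an element of~$F$ of small absolute value, we achieve that
\begin{equation}\label{eq_large}
l_i^\eta>\max_{v,v'}\log|\langle u_v,u_{v'}\rangle|\ge0
\end{equation}
for all $i$ and~$\eta$, where $v$ and~$v'$ run over the vertices of~$L_\sigma$. Let $O_{\sigma,\eta}$ be the set of norms defined by the frame $(z^\sigma,f^\eta,g^\eta)$ and the points with all $a_i\ge0$. The \textit{box} $Q_{\sigma,\eta}\subset O_{\sigma,\eta}$ is given by $0\le a_i\le l_i^\eta$.

Let $b$ be a generic norm lying in some box. Take this box for reference, and denote its frame by $(z,f,g)$ and the coordinates of~$b$ in it by $\alpha_1,\ldots,\alpha_c$. Whenever $b\in O_{\sigma,\eta}$, Lemma~\ref{lem_norm}(c) gives a permutation~$\pi_{\sigma,\eta}$. Put
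\begin{equation}\label{eq_w}
w_\sigma(b)=\sum_{\eta\,:\;b\in Q_{\sigma,\eta}}n_\eta\sgn\pi_{\sigma,\eta}.
\end{equation}

\begin{propos}\label{prop_fold}
The vector $(w_\sigma(b))_\sigma$ is a sum of weight vectors of foldings.
\end{propos}

\begin{proof}
In the Euclidean case $\|x_\infty\|=1$, since $x_\infty$ is a constant combination of the~$z_j$. In all cases, Lemma~\ref{lem_norm}(a) gives $\|x_v\|\ge1$ for every vertex. Call a vertex \textit{finite} if $\|x_v\|=1$, and call a simplex finite if all its vertices are finite. If $\rho$ is finite, then the reductions~$\bar X_\rho$ have Gram matrix~$G_\rho$. Hence $\dim\rho\le k$, and if $\dim\rho=k$, they form a basis of~$\overline V$.

By the label of~$v$ we mean the label of~$x_v$. We make two observations.
\begin{enumerate}
\item[(i)] Adjacent vertices cannot have opposite non-zero labels. Otherwise their scalar product, which is constant, would have absolute value greater than~$1$.
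\item[(ii)] If $\rho$ is a finite $(k-1)$-simplex, then each vertex~$v$ of its link is finite or has a non-zero label. Otherwise $\lambda x_v$ would have a non-zero reduction for some~$\lambda$ with $|\lambda|<1$. This reduction would be isotropic and orthogonal to the non-degenerate hyperplane spanned by~$\bar X_\rho$, which is impossible.
\end{enumerate}

\textit{Step 1. Construction of a cycle.} Let $\mathcal O$ be the boundary of the cross-polytope with vertices $\pm\alpha_1,\ldots,\pm\alpha_c$. If $\sigma$ is a finite $k$-simplex, then, by (i) and~(ii), the labels define a simplicial map from its link to~$\mathcal O$. Let $d_\sigma$ be the coefficient of $[\alpha_1,\ldots,\alpha_c]$ in the image of~$L_\sigma$. Since this image is a cycle, the coefficient of $[\varepsilon_1\alpha_1,\ldots,\varepsilon_c\alpha_c]$ in it is $\varepsilon_1\cdots\varepsilon_c\,d_\sigma$.

We claim that $Z=\sum d_\sigma\sigma$, with the sum over finite~$\sigma$, is a cycle. Let $\rho$ be a finite $(k-1)$-simplex, and write $[K]=\rho*M+\cdots$. Send the finite vertices of the $c$-cycle~$M$ to a single new vertex~$o$, and send the other vertices to their labels. By (i) and~(ii), this is a simplicial map to the cone $o*\mathcal O$, which carries no non-zero $c$-cycle. The coefficient of $[o,\alpha_1,\ldots,\alpha_c]$ in the image of~$M$ is $\sum_vd_{\rho*v}$, with the sum over finite~$v$. So this sum vanishes. Up to sign, it is the coefficient of~$\rho$ in~$\partial Z$.

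\textit{Step 2. Comparison with~\eqref{eq_w}.} If $\sigma$ is not finite, then $b$ lies in no~$O_{\sigma,\eta}$, and $w_\sigma(b)=0$. Let $\sigma$ be finite, and put $\delta_\sigma=\det(\bar z^\sigma/\bar z)=\pm1$. We claim that
\begin{equation}\label{eq_wd}
w_\sigma(b)=\delta_\sigma d_\sigma .
\end{equation}

For $v$ in the link of~$\sigma$ we have $\|x_v-u_v\|\le1$, so $u_v$ and~$x_v$ have the same norm. Non-zero vectors of~$N_\sigma$ have non-zero labels, by Lemma~\ref{lem_norm}(b), since $\bar X_\sigma$ spans~$\overline V$. By Lemma~\ref{lem_norm}(a), no two vectors of~$W_\sigma$ have opposite labels. So we can choose signs~$\varepsilon_j$ such that all labels occurring in~$W_\sigma$ are among $-\varepsilon_1\alpha_1,\ldots,-\varepsilon_c\alpha_c$.

Let $\eta=[v_1\ldots v_c]$. We show that $b\in O_{\sigma,\eta}$ if and only if the labels of $v_1,\ldots,v_c$ are $\varepsilon_1\alpha_1,\ldots,\varepsilon_c\alpha_c$ in some order. First, suppose that $b\in O_{\sigma,\eta}$ has coordinates~$a_i$. Then $a_i>0$, and~\eqref{eq_witt} gives $\|u_{v_i}\|=e^{a_i}$. So the labels of the~$v_i$ are opposite to the $c$ distinct labels of the vectors $g_i^\eta\in W_\sigma$, as required.

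Conversely, suppose that the labels are as stated. The label of~$g_i^\eta$ is opposite to that of some~$u_{v_j}$. Lemma~\ref{lem_norm}(a) and~\eqref{eq_witt} imply that $j=i$ and $\|g_i^\eta\|=\|u_{v_i}\|^{-1}<1$. Hence $\|f_i^\eta\|=\|u_{v_i}\|$. Thus the vectors $f_i^\eta,g_i^\eta$ have $2c$ distinct non-zero labels. On~$\Pi_\sigma$ the norm is the largest absolute value of a coordinate in the basis~$z^\sigma$. Therefore $b$ is the point of~$O_{\sigma,\eta}$ with $a_i=\log\|u_{v_i}\|$.

If $b$ lies in some~$O_{\sigma,\eta}$, then Lemma~\ref{lem_norm}(c) gives $\varepsilon_1\cdots\varepsilon_c=\delta_\sigma$, since all our frames have the same determinant. If it lies in none, then $d_\sigma=0$. In both cases
\begin{equation}\label{eq_orthant}
\sum_{\eta\,:\;b\in O_{\sigma,\eta}}n_\eta\sgn\pi_{\sigma,\eta}=\varepsilon_1\cdots\varepsilon_c\,d_\sigma=\delta_\sigma d_\sigma .
\end{equation}

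It remains to replace $O_{\sigma,\eta}$ by~$Q_{\sigma,\eta}$. If $b\in O_{\sigma,\eta}$, then the quotient norm of~$y_\sigma$ in $N_\sigma/W_\sigma$ is $\max_i|s_i^\eta|e^{a_i}$. So $b\in Q_{\sigma,\eta}$ exactly when this quotient norm is at most~$1$, a condition independent of~$\eta$. Hence the sum~\eqref{eq_w} is either empty or equal to~\eqref{eq_orthant}. This proves~\eqref{eq_wd} if $d_\sigma=0$. If $d_\sigma\ne0$, then every non-zero label occurs in~$L_\sigma$. Take $\eta$ with $b\in O_{\sigma,\eta}$, and for each~$i$ take a vertex~$v$ whose label is opposite to that of~$v_i$. By~\eqref{eq_large},
$$
e^{a_i}\le\|u_{v_i}\|\,\|u_v\|=|\langle u_{v_i},u_v\rangle|<e^{l_i^\eta}.
$$
So $b\in Q_{\sigma,\eta}$, and~\eqref{eq_wd} follows again.

\textit{Step 3. Folding the cycle.} Split the simplices of~$Z$ into classes connected through common $(k-1)$-faces. Each class gives a cycle~$Z'$. For $\sigma$ in~$Z'$, the real span of~$\bar X_\sigma$ is a real form of~$\overline V$ isometric to the vector model of~$\X^k$.

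Suppose that $\sigma=\rho\cup\{v\}$ and $\sigma'=\rho\cup\{v'\}$. The projections of $\bar x_v$ and~$\bar x_{v'}$ to the span of~$\bar X_\rho$ are real combinations of~$\bar X_\rho$. Their projections to the orthogonal complex line have positive squares, and hence are real multiples of each other. So all simplices of~$Z'$ give the same real form. In the Lobachevsky case, adjacent vertices lie on the same sheet, since their scalar product is negative. Thus $v\mapsto\bar x_v$ is a folding of~$Z'$.

Finally, $\delta_{\sigma'}/\delta_\sigma$ is a positive multiple of $\det(\bar X_{\sigma'}/\bar X_\sigma)$. So, for a suitable orientation of~$\X^k$, the sign~$\delta_\sigma$ is the orientation of the image of~$\sigma$ for all~$\sigma$ in~$Z'$. Now~\eqref{eq_wd} completes the proof.
\end{proof}

\subsection{Measuring the boxes}

\begin{propos}\label{prop_box}
For $(\mu_\sigma)$ as in Theorem~\ref{thm_precise}, we have
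$$
\sum_\sigma\mu_\sigma\sum_\eta n_\eta\,l_1^\eta\wedge\cdots\wedge l_c^\eta=0\quad\text{in }\textstyle\bigwedge^c_\Q\R .
$$
\end{propos}

\begin{proof}
For vectors $p_j=(p_{j,1},\ldots,p_{j,c})\in\R^c$, put
$$
\phi(p_1,\ldots,p_c)=\frac1{c!}\sum_{\pi\in S_c}p_{1,\pi(1)}\wedge\cdots\wedge p_{c,\pi(c)}\in\textstyle\bigwedge^c_\Q\R .
$$
This function is alternating and $\Q$-multilinear. It is invariant under permutations of the coordinates in~$\R^c$, changes sign when one coordinate changes sign, and vanishes on each coordinate hyperplane.

Let $C$ be the fundamental chain of any triangulation of $\prod[0,l_i]\subset\R^c$, and let $a$ be the inclusion of its vertices. Then
\begin{equation}\label{eq_box}
\phi(C,a)=l_1\wedge\cdots\wedge l_c .
\end{equation}
Indeed, put $\chi_i(p)=1$ if the $i$th coordinate of the vertex~$p$ is~$l_i$, and $\chi_i(p)=0$ otherwise. The map $a'=(l_1\chi_1,\ldots,l_c\chi_c)$ sends each facet of the box to itself, so $\phi(C,a)=\phi(C,a')$ by Lemma~\ref{lem_prism}. On a simplex, $\phi(\,\cdot\,,a')$ is $l_1\wedge\cdots\wedge l_c$ times the signed volume of the image of this simplex under~$\chi$. The piecewise linear extension of~$\chi$ maps the box to the unit cube with degree~$1$. This gives~\eqref{eq_box}.

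Next, we triangulate all boxes simultaneously. Let $\mathcal S$ be the finite set of all vectors of the frames $(z^\sigma,f^\eta,g^\eta)$. The map $b\mapsto(\log\|x\|_b)_{x\in\mathcal S}$ to~$\R^{\mathcal S}$ is piecewise affine on each box. It is injective on the union of the boxes, since a norm in a box is the largest ultrametric norm with its values on the frame of that box. So the union is a compact polyhedron in~$\R^{\mathcal S}$. Triangulate it so that every box is a subcomplex. The coordinates $a_i=\log\|f_i^\eta\|$ of a box are among the coordinates of~$\R^{\mathcal S}$, so we get a linear triangulation of each $\prod[0,l_i^\eta]$.

Let $T$ be a $c$-simplex of the triangulation. Choose a reference box containing it, with coordinates~$\alpha$. Orient~$T$ by these coordinates and put $\Phi_T=\phi(T,\alpha)$. The non-generic points of~$T$ lie on countably many hyperplanes. Choose a generic interior point~$b_T$. Then $T\subset Q_{\sigma,\eta}$ if and only if $b_T\in Q_{\sigma,\eta}$.

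In this case the coordinates~$a$ of~$Q_{\sigma,\eta}$ are affine functions of~$\alpha$ on~$T$. At each generic point they satisfy one of the countably many systems
$$
a_i=\varepsilon_{\pi(i)}\alpha_{\pi(i)}+\gamma_i,\qquad\gamma_i\in\Gamma .
$$
Hence one such system holds on the whole of~$T$, and its permutation is the permutation~$\pi_{\sigma,\eta}$ for~$b_T$. The simplex~$T$ enters the fundamental chain of~$Q_{\sigma,\eta}$ with the sign $\varepsilon_1\cdots\varepsilon_c\sgn\pi$, while $\phi(T,a)=\varepsilon_1\cdots\varepsilon_c\,\Phi_T$. So it contributes $\sgn\pi\cdot\Phi_T$ to~\eqref{eq_box}. Summing over~$\eta$, we obtain
$$
\sum_\eta n_\eta\,l_1^\eta\wedge\cdots\wedge l_c^\eta=\sum_Tw_\sigma(b_T)\,\Phi_T .
$$
By Proposition~\ref{prop_fold}, $\sum_\sigma\mu_\sigma w_\sigma(b_T)=0$ for every~$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_precise}]
If $\kappa=0$, there is nothing to prove. Otherwise put $\omega=\kappa^{-1}\sum\mu_\sigma\theta_\sigma$. By Proposition~\ref{prop_log},
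\begin{equation}\label{eq_omega}
\omega=\sum_\sigma\mu_\sigma\sum_\eta n_\eta\,\dlog s_1^\eta\wedge\cdots\wedge\dlog s_c^\eta
\end{equation}
for every admissible choice of the~$y_\sigma$. Make one such choice. Take a smooth projective model~$Y$ of~$F$ on which the zeros and poles of all~$s_i^\eta$ lie in a simple normal crossings divisor~$D$. Let $p$ be a point where $c$ components of~$D$ meet, and let $t_1,\ldots,t_c$ be their local equations. Then $\omega=q\dlog t_1\wedge\cdots\wedge\dlog t_c$ with $q$ regular at~$p$. By Lemma~\ref{lem_log}, it suffices to prove that $q(p)=0$.

Choose negative numbers $\gamma_1,\ldots,\gamma_c$ that are linearly independent over~$\Q$. Put $\log|t_i|=\gamma_i$, and define the absolute value of a power series in the~$t_i$ to be that of its largest monomial. This gives an absolute value on~$F$ of the kind considered above. If $h\in F^*$ has leading monomial $t_1^{\nu_1}\cdots t_c^{\nu_c}$, then $\log|h|=\sum\nu_i\gamma_i$, and $t_i\,\partial_ih/h$ reduces to~$\nu_i$. Taking determinants in~\eqref{eq_omega}, we see that $q(p)$ is rational and that, for every admissible choice of the~$y_\sigma$,
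$$
q(p)\,\gamma_1\wedge\cdots\wedge\gamma_c=\sum_\sigma\mu_\sigma\sum_\eta n_\eta\,\log|s_1^\eta|\wedge\cdots\wedge\log|s_c^\eta| .
$$
Now rescale the~$y_\sigma$ so that~\eqref{eq_large} holds. Then the right-hand side vanishes by Proposition~\ref{prop_box}. Hence $q(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_sphere} and of the first assertion of Theorem~\ref{thm_fold}]
Decompose~$\Sigma_\C$ into finitely many smooth irreducible locally closed subvarieties. The points of~$[0,1]^c$ that have a neighbourhood mapped by~$P$ into one of them form a dense set. By Theorem~\ref{thm_precise} and continuity,
\begin{equation}\label{eq_pointwise}
\sum_\sigma\mu_\sigma P^*\theta_\sigma=0
\end{equation}
for every rational vector~$\mu$ orthogonal to all weight vectors. The weight vectors are integral. So, integrating~\eqref{eq_pointwise}, we get $\varphi_\sigma(P)=\sum_jt_jw_\sigma^{(j)}$ for some weight vectors~$w^{(j)}$ and real numbers~$t_j$. Therefore
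$$
\Delta(P)=\sum_j\Bigl(\sum_\sigma w_\sigma^{(j)}[\sigma]\Bigr)\otimes t_j .
$$
By Lemma~\ref{lem_scissors}, this is zero in~$\E^n$ and~$\bL^n$, and has the form $[\bS^k]\otimes t$ in~$\bS^n$. The value of~$t$ is found by taking volumes. If the total volume of the $k$-faces is less than $\vol_k(\bS^k)$, then no folding is surjective, so all degrees vanish.
\end{proof}

\section{On examples and the sharpness of the results}

In this section $\mathcal O$ is the fundamental cycle of the boundary of a cross-polytope with vertices $v_1^\pm,\ldots,v_c^\pm$. Suppose that $L_\sigma=z\,\mathcal O$ for an integer~$z$, and that the angular velocities can be chosen so that
$$
A_\rho-A_\sigma=\sum_{i\,:\;v_i^+\in\rho}J_i\,d\tau_i
$$
for some functions~$\tau_i$ and bivectors $J_i\in\bigwedge^2N_\sigma$. Then only the simplex $[v_1^+\ldots v_c^+]$ contributes to~\eqref{eq_theta}, and its $c!$ flags contribute equally. Hence
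\begin{equation}\label{eq_cross}
\theta_\sigma=z\,\Omega_\sigma(J_1\wedge\cdots\wedge J_c)\,d\tau_1\wedge\cdots\wedge d\tau_c .
\end{equation}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm_fold}]
Write $V=V'\oplus N$, where $V'$ is the vector model of~$\X^k$ and $N$ is an orthogonal sum of $c$ Euclidean planes. Place the given cycle $Z=\sum z_\sigma\sigma$ in~$\X^k$. Choose $p\in V'$ and $R>0$ such that $p+u\in\X^n$ for all $u\in N$ of length~$R$. Put $[K]=Z*\mathcal O$, and place~$v_i^\pm$ at $p+u_i^\pm$, where $u_i^\pm$ are vectors of length~$R$ in the $i$th plane. All simplices of~$K$ are non-degenerate.

Rotating each~$u_i^+$ in its plane through an angle $\tau_i\in[0,1]$ gives a flexion. We can take $A_\rho=\sum_{v_i^+\in\rho}J_i\,d\tau_i$, where $J_i$ generates the rotations of the $i$th plane. If a $k$-simplex~$\sigma$ contains $v_i^+$ or~$v_i^-$, then $d\tau_i$ does not occur in~\eqref{eq_theta}, so $\theta_\sigma=0$. If $\sigma$ belongs to~$Z$, then $N_\sigma=N$, and the sign of~$\Omega_\sigma$ is the orientation of the image of~$\sigma$. By~\eqref{eq_cross}, for a suitable orientation of~$N$, we have $\theta_\sigma=w_\sigma\,d\tau_1\wedge\cdots\wedge d\tau_c$ for all such~$\sigma$.
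\end{proof}

Taking for~$Z$ a triangulation of~$\bS^k$, we see that the term $[\bS^k]\otimes t$ in Theorem~\ref{thm_sphere} can be non-zero for all $m>c\ge1$.

\begin{proof}[Proof of Corollary~\ref{cor_diag}]
We may assume that $X_\sigma$ is constant. Let $u_i^\pm$ be the projections of the vertices of the link to~$N_\sigma$, and put $\tau_i=\langle u_i^+,u_i^-\rangle$. By assumption, $d\tau_1\wedge\cdots\wedge d\tau_c\ne0$ on some open set. The Gram determinant of the $2c$ vectors~$u_i^\pm$ is a polynomial in the~$\tau_i$ with leading term $\pm\tau_1^2\cdots\tau_c^2$. So on a smaller open set these vectors form a basis. Let $\check u_i^\pm$ be the dual basis.

The variation that moves each~$u_i^+$ by $\check u_i^-\,d\tau_i$ and fixes each~$u_i^-$ changes the Gram matrix in the same way as the flexion does. So the two differ by an infinitesimal rotation, which we take for~$A_\sigma$. Then~\eqref{eq_cross} applies with $J_i=\check u_i^+\wedge\check u_i^-$, and gives
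$$
\theta_\sigma=\frac{z\,d\tau_1\wedge\cdots\wedge d\tau_c}{\Omega_\sigma(u_1^+,u_1^-,\ldots,u_c^+,u_c^-)}\ne0 .
$$
If $\sigma$ lay on no folding, then~\eqref{eq_pointwise} would apply to the coordinate vector~$\mu$ of~$\sigma$, a contradiction. For $k=1$, the folding contains a closed edge path through~$\sigma$, and this path is mapped to a line with its edge lengths preserved.
\end{proof}

\begin{remark}
The number~$c$ of parameters is critical. Let $K$ be the boundary of the $(c+2)$-dimensional cross-polytope, placed generically in~$\E^{2c+1}$, so that $k=1$. Its edge lengths are linearly independent over~$\Q$, so it has no non-zero foldings. Any $c$ of its diagonals are the diagonals of the link of an edge. By Corollary~\ref{cor_diag}, it has at most $c-1$ degrees of freedom. On the other hand, counting coordinates, isometries, and edges shows that it has at least
$$
(2c+1)(2c+4)-\binom{2c+2}{2}-2(c+1)(c+2)=c-1
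$$
of them. For $c=1$ this is the rigidity of a generic octahedron.
\end{remark}

\begin{remark}
For $m<c$ there are no faces of dimension $m-c$. For $m=c$ in Euclidean space, $\sum_v\theta_v$ is the value of the coboundary~$\Pf$ on the barycentric subdivision of the cycle~$[K]$, so it vanishes. In Lobachevsky space the assumption $m>c$ cannot be dropped, since the angle sum of a flexing plane polygon changes together with its area.
\end{remark}

\end{document}
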